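\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\To}{T_c^0}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\lo}{\lambda_0}
\newcommand{\eps}{\epsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{Bounds on the Critical Temperature of a Trapped Bose Gas at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper bounds on the condensation temperature $T_c$ of trapped hard-sphere bosons which hold for every sphere diameter $a$. In a harmonic trap $T_c$ never exceeds $9/8$ of its ideal-gas value. Up to twice the interaction strength at which the equilibrium shift has been measured, the bound improves to $\kB T_c\le\hbar\bar\omega N^{1/3}$. This limits how far the observed positive beyond-mean-field shift can grow. In a linear trap we determine the sign of the shift completely: hard-sphere repulsion of any strength strictly lowers $T_c$.
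\end{abstract}

\maketitle

Whether repulsion helps or hinders Bose-Einstein condensation is a question that goes back to Feynman and to Lee and Yang \cite{Feynman,LeeYang}. For a dilute uniform gas the accepted answer is that it helps, because critical fluctuations lift $T_c$ above the ideal-gas value $\To$ \cite{Uniform}.

In a trap, repulsion also spreads the cloud, and at weak coupling this lowers $T_c$ \cite{GPS}. Smith, Campbell, Tammuz and Hadzibabic \cite{Smith} resolved both effects in harmonically trapped $^{39}$K. For $0.001<a/\lo<0.06$ they found
\begin{equation}
T_c/\To-1=(-3.5\pm0.3)\,\frac{a}{\lo}+(46\pm5)\Big(\frac{a}{\lo}\Big)^2 ,
\label{eq:fit}
\end{equation}
where $a$ is the scattering length and $\lo$ the thermal wavelength at $\To$. This curve changes sign at $a/\lo\approx0.076$, just outside the measured range. Stronger interactions drove the gas out of equilibrium, so the experiment could not tell how large the positive shift can become.

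In this Letter we bound the shift at all interaction strengths for hard spheres, whose diameter equals $a$. We work with the full many-body Gibbs state and make no expansion in $a$.

Earlier analytic results are mostly for weak coupling. Arnold and Tom\'a\v{s}ik \cite{AT} calculated the harmonic-trap shift to second order, where it still depends on the potential only through $a$. Deuchert and Seiringer \cite{DS} derived the shift rigorously in a mean-field limit. Dense hard spheres have been simulated in the uniform case \cite{PIMC}. For the uniform gas, Seiringer and Ueltschi \cite{SU} proved $T_c/\To\le1+[C+o(1)](an^{1/3})^{1/2}$ as $an^{1/3}\to0$, with $n$ the density and $C\approx5.09$. Nam, Nguyen, Stuhl and Suhov \cite{NNSS} recently reduced $C$ to $3.52$. Both proofs combine a lower bound on the density with the absence of condensation at fugacity $z<1$. We follow the same plan, but must go beyond $z=1$, since the number of spheres that a trap holds at $z\le1$ falls far below the ideal critical number as $a$ grows.

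Consider the trap $V(\bx)=|\mathsf A\bx/L|^{3/\eta}$, with $\mathsf A$ an invertible matrix. It is harmonic for $\eta=3/2$ and linear, like a magnetic quadrupole trap, for $\eta=3$. Let $\lambda=(2\pi\hbar^2/m\kB T)^{1/2}$ and $N_B=\lambda^{-3}\int e^{-V/\kB T}d^3x$. For a harmonic trap of geometric mean frequency $\bar\omega$, $N_B=(\kB T/\hbar\bar\omega)^3$. We use the grand-canonical ensemble with mean atom number $N$, and let $L\to\infty$ at fixed $a$, $T$ and $N/L^3$. Then $\To$ is given by
\begin{equation}
N/N_B=\zeta(\eta+\tfrac32)\,(\To/T)^{\eta+3/2}.
\label{eq:ideal}
\end{equation}
We define $T_c$ as the supremum of the temperatures at which the largest eigenvalue $\|\gamma\|$ of the one-body density matrix is unbounded in this limit. Above $T_c$, the occupations of all orbitals stay bounded. Our results are
\begin{align}
\text{harmonic trap:}\qquad & T_c\le\tfrac98\,\To && \text{for all } a\ge0, \label{eq:A}\\
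& T_c\le\hbar\bar\omega N^{1/3}/\kB\approx1.063\,\To && \text{for } a/\lo\le0.12, \label{eq:B}\\
\text{linear trap:}\qquad & T_c<\To && \text{for all } a>0. \label{eq:C}
\end{align}
The case $a=0$ shows that the constant in Eq.~(\ref{eq:A}) cannot be less than $1$.

From now on we measure lengths in $\lambda$, energies in $\kB T$ and imaginary time in $\hbar/\kB T$. The diameter is $\eps=a/\lambda$ and the free propagator is $G_t(\bx)=t^{-3/2}e^{-\pi x^2/t}$. We use the loop representation \cite{Ginibre,SU}. An $n$-loop is a closed Brownian path $\omega$ of duration $n$, and its $n$ pieces of unit duration are its legs. Two legs collide if they come within $\eps$ of each other at equal times modulo $1$. Relative to Wiener measure, a loop has weight $(z^n/n)e^{-\int V}$ if its legs do not collide, and zero otherwise. The partition function $\Xi$ is that of a classical gas of mutually non-colliding loops. The kernel $\gamma(\bx,\bx')$ is a sum over open paths from $\bx$ to $\bx'$. These have the same weight without the factor $1/n$, multiplied by the probability that all loops avoid them.

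Two quantities from the two-body problem control the argument. The first is the probability $q$ that the two legs of a free Brownian path of duration $2$ do not collide; we write $y=\sqrt q$. The second is the mean excluded volume of two independent $1$-loops, and $v$ denotes any upper bound on it. They enter as follows.

(1) There is no condensation for $z<1/y$. In an open path we retain only the constraints between legs $1$ and $2$, legs $3$ and $4$, and so on. These involve disjoint Brownian increments and are independent. Since $V\ge0$ and $\gamma$ has a nonnegative symmetric kernel,
\begin{equation}
\|\gamma\|\le\sup_{\bx}\int\gamma(\bx,\bx')\,d^3x'\le\sum_{n\ge1}z^nq^{\lfloor n/2\rfloor}<\infty .
\label{eq:gamma}
\end{equation}

(2) At every fugacity, the pressure of the uniform gas obeys
\begin{equation}
P(z)\ge v^{-1}\ln(1+vz).
\label{eq:P}
\end{equation}
To prove this we keep only the $1$-loops inside a cube of side $\ell$, whose total weight is $W=z\ell^3[1+o(1)]$. Let $t_k$ be the probability that $k$ such loops, drawn independently, have no collision. Then $t_1=1$ and $t_2\ge1-p$, with $p=z^2v\ell^3/W^2$.

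We now use a counting argument of Moon and Moser \cite{MM}. Take $k\ge2$ non-colliding loops and one further loop. The latter avoids at most one of their $(k-1)$-element subsets, unless it avoids all $k$ loops. By the Cauchy-Schwarz inequality, the probability that the $k$ loops do not collide and the further one avoids a given subset is at least $t_k^2/t_{k-1}$. Hence
\[
k\,t_k^2/t_{k-1}\le t_k+(k-1)\,t_{k+1},
\]
and by induction $t_{k+1}/t_k\ge1-kp$ while $kp<1$. Therefore $\Xi\ge\sum_kW^kt_k/k!\ge(1+pW)^{\lfloor1/p\rfloor}$, and $\ell\to\infty$ gives Eq.~(\ref{eq:P}).

To combine (1) and (2), we show that the local density approximation is exact for $z<1/y$. Bounding the propagator of the last leg by $1$, we see that $n$-loops have weight at most $z^nq^{\lfloor(n-1)/2\rfloor}$ per unit volume, which is summable. In the trap $e^{-\int V}\le n^{-1}\int_0^ne^{-V(\omega(t))}dt$, so moving the root of the loop to $\bx=\omega(t)$ attaches a factor $e^{-V(\bx)}$ to this bound.

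Now cut space into cubes of side $\ell$ and delete the loops that come within $\eps/2$ of a face. Deleting loops from a repulsive gas lowers $\ln\Xi$ by at most their total weight. By dominated convergence, this weight divided by $N_B$ vanishes when first $L$ and then $\ell$ tend to infinity. The remainder factorises over the cubes, on each of which $V$ becomes constant. Thus
\[
\ln\Xi/N_B\to\frac1{\Gamma(\eta)}\int_0^\infty x^{\eta-1}P(ze^{-x})\,dx .
\]
The left side is convex in $\ln z$ and the limit is differentiable, so the derivatives converge too:
\begin{equation}
N/N_B\to\mathcal N_\eta(z)=\frac1{\Gamma(\eta-1)}\int_0^\infty x^{\eta-2}P(ze^{-x})\,dx .
\label{eq:LDA}
\end{equation}
The weight in this integral is positive, so a lower bound on the pressure gives one on the atom number.

Since $N$ increases with $z$, there is no condensation if $N/N_B<\mathcal N_\eta(z)$ for some $z<1/y$. Inserting Eq.~(\ref{eq:P}), we find that condensation requires
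\begin{equation}
\frac N{N_B}\ge K_\eta\equiv\frac1{\Gamma(\eta)}\int_0^\infty\frac{x^{\eta-1}\,dx}{v+ye^x}=\frac{f_\eta(v/y)}{v},
\label{eq:K}
\end{equation}
where $f_\eta(w)=-{\rm Li}_\eta(-w)$ is the Fermi-Dirac function. Like $v$, the quantity $y$ may be replaced here by any upper bound. It remains to estimate these two numbers.

For $q$, set $\bY_t=\sqrt{2\pi}\,[\omega(t+1)-\omega(t)]$ with $0\le t\le1$, a three-dimensional Slepian process \cite{Slepian}. The legs collide when $|\bY_t|\le h=\sqrt{2\pi}\,\eps$. The endpoints $\bY_0=\br$ and $\bY_1=\br'$ are independent standard Gaussian vectors. They are joined by a Brownian bridge with propagator $p_t(r)=(4\pi t)^{-3/2}e^{-r^2/4t}$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and define
\[
E=2[1-\Phi(h)]={\rm erfc}(\sqrt\pi\,\eps),\qquad
Q={\rm Prob}(r>h)=E+2h\varphi(h),\qquad
D=\langle(r-h)_+\rangle=4\varphi(h)-hE .
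\]
We claim that for all $\eps>0$
\begin{align}
q&\le E, \label{eq:q1}\\
q&\le Q^2\,\frac{1-e^{-D^2/Q^2}}{1-e^{-h^2}} . \label{eq:q2}
\end{align}

To prove Eq.~(\ref{eq:q1}), fix $\br$ with $r>h$. Then $\bY$ is the first half of a bridge from $\br$ to $-\br$ of duration $2$. Up to time $t$, its density relative to free motion is $p_{2-t}(|\bY_t+\br|)/p_2(2r)$. Free motion first reaches the sphere of radius $h$ at time $t$ with density $(h/r)F_{r-h}(t)$, where $F_x(t)=4\pi xp_t(x)$. At that moment $|\bY_t+\br|\le r+h$. The collision probability is therefore at least $2hJ/(r+h)$, where
\[
J=\int_0^1\frac{F_{r-h}(t)F_{r+h}(2-t)}{F_{2r}(2)}\,dt .
\]
Put $t=2s^2/(1+s^2)$ and $\xi_\pm=[(r+h)s\pm(r-h)/s]/2$. The integrand becomes $\varphi(\xi_-)\,[d\xi_--(h/r)\,d\xi_+]$, with $\xi_+^2-\xi_-^2=r^2-h^2$. This gives
\[
J=\Phi(h)+(h/r)\,\varphi(h)M(r),\qquad M=(1-\Phi)/\varphi .
\]
The function $2rJ-r-h$ vanishes at $r=h$. Because $M'=rM-1\ge-1$, its $r$-derivative is at least $2\Phi(h)-1-2h\varphi(h)\ge0$. The collision probability is thus at least $h/r$, and $q\le\langle(1-h/r)_+\rangle=E$.

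To prove Eq.~(\ref{eq:q2}), fix only the radii $r,r'>h$. The law of $\bY$ is that of free motion reweighted by $e^{-|\br+\br'|^2/4}\propto e^{-rr'\cos\theta/2}$, where $\theta$ is the angle between the endpoints. Under free motion $R_t=|\bY_t|$ is a Bessel bridge, and the direction diffuses on the unit sphere for a time proportional to $\int_0^1dt/R_t^2$. The angle $\theta$ is a one-dimensional diffusion started from its lowest value, so it increases stochastically with that time. The angular average of the weight is therefore a decreasing functional of the path $R$. Avoiding the sphere is an increasing event.

The Bessel transition kernel is, up to single-point factors, $\sinh(RR'/2\delta t)$, and its logarithm has a nonnegative mixed derivative. The FKG inequality \cite{FKG} thus holds on every time grid and in the continuum limit. It shows that the reweighting can only lower the avoidance probability. For the Bessel bridge itself, the method of images gives that probability as
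\[
\frac{1-e^{-(r-h)(r'-h)}}{1-e^{-rr'}}\le\frac{1-e^{-(r-h)(r'-h)}}{1-e^{-h^2}} .
\]
Given $r,r'>h$, the mean of $(r-h)(r'-h)$ is $D^2/Q^2$, and Jensen's inequality yields Eq.~(\ref{eq:q2}).

Two simpler forms will be useful:
\begin{equation}
y<1-\eps\quad(0<\eps\le0.33),\qquad\qquad y\le e^{-\pi\eps^2}\quad(\eps\ge0.65).
\label{eq:y}
\end{equation}
The first follows from $E\le1-2\eps+2\pi\eps^3/3$. For the second, Eq.~(\ref{eq:q2}) gives $qe^{h^2}\le(2/\pi)[2-hM(h)]^2/(1-e^{-h^2})$. The right side decreases with $h$, since $hM(h)$ increases towards $1$, and it is below $0.995$ at $\eps=0.65$.

For the excluded volume we may take either of
\begin{equation}
v_1=2\eps+4\sqrt2\,\eps^2+\tfrac{4\pi}3\eps^3,\qquad
v_2=2^{-3/2}+2\eps+\sqrt2\,\pi\eps^2+\tfrac{4\pi}3\eps^3 .
\label{eq:v}
\end{equation}
The relative coordinate of two $1$-loops is a closed bridge with variance $1/\pi$ per unit time. If it starts at distance $d$ from the ball of radius $\eps$, a collision requires it to reach the nearest tangent plane, which has probability $e^{-2\pi d^2}$. Integration over the starting point gives $v_2$.

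The value $v_1$ is Spitzer's exact result \cite{Spitzer} for an unpinned relative path. We show that it bounds the excluded volume $v_{jk}$ between one leg of a free $j$-loop and one leg of a free $k$-loop, for all $j,k\ge1$. Their relative path has covariance $[\min(s,t)-st(1/2j+1/2k)]/\pi$. Adding an independent Gaussian drift, linear in time, turns it into the unpinned path. It is therefore enough to show that a linear drift cannot decrease the mean excluded volume. Peres and Sousi \cite{PS} proved this for unpinned paths; for ours we use the reflection method of Ref.~\cite{BS}.

Regard the drift as a motion of the ball along a line, and impose avoidance on a finite time grid. Take a plane perpendicular to the line, and specify each grid point of the path up to reflection, with $\sigma_i=\pm1$ labelling its side. Every Gaussian factor in the weight, including the one joining the endpoints, has the form $c+c'\sigma_i\sigma_{i'}$ with $c,c'\ge0$. Every avoidance factor has the form $b_i+b_i'\sigma_i$ with $b_i\ge0$, and reflecting the $i$th ball reverses the sign of $b'_i$. The sum over all $\sigma_i$ is an even polynomial in the $b_i'$ with nonnegative coefficients. It is largest when the $b'_i$ have the same sign, that is, when all ball centres lie on one side of the plane. Folding the track of the ball in half therefore cannot increase the excluded volume. Repeated folding shrinks the track to a point, and refining the grid gives $v_{jk}\le v_1$.

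We can now treat the harmonic trap. Jensen's inequality for the weight $x^{\eta-1}e^{-x}/\Gamma(\eta)$ gives
\begin{equation}
1/K_\eta\le y+2^{-\eta}v .
\label{eq:Jensen}
\end{equation}
For $\eps\le0.33$ we thus have $1/K_{3/2}\le1-\eps+v_1/\sqrt8$. This convex function equals $1$ at $\eps=0$, is below $1$ at $\eps=0.13$, and is below $1.175$ at $\eps=0.33$. Hence $K_{3/2}\ge1$ for $\eps\le0.13$, and $K_{3/2}>0.85$ for $\eps\le0.33$.

The range $0.33\le\eps\le0.85$ is covered by Table~\ref{tab}. Since $y$ decreases and $v$ increases with $\eps$, each row is valid on its whole interval.

\begin{table}[h]
\caption{Lower bounds on $K_{3/2}$. We bound $y$ at the left end of each interval and $v$ at the right end. The first four rows use Eq.~(\ref{eq:q1}) and $v_1$, the others Eq.~(\ref{eq:q2}) and $v_2$. The entries follow from standard tables of $\Phi$ and $f_{3/2}$ \cite{Blakemore}; $y$ and $v$ are rounded up and the last two columns down.}
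\label{tab}
\begin{tabular}{ccccc}
\hline\hline
$\eps$ & $y$ & $v$ & $f_{3/2}(v/y)$ & $K_{3/2}$\\
\hline
0.33--0.41 & 0.639 & 2.060 & 1.757 & 0.852\\
0.41--0.46 & 0.552 & 2.525 & 2.170 & 0.859\\
0.46--0.50 & 0.499 & 2.938 & 2.501 & 0.851\\
0.50--0.53 & 0.459 & 3.273 & 2.771 & 0.846\\
0.53--0.56 & 0.411 & 3.603 & 3.079 & 0.854\\
0.56--0.60 & 0.362 & 4.058 & 3.469 & 0.854\\
0.60--0.65 & 0.305 & 4.682 & 4.002 & 0.854\\
0.65--0.71 & 0.245 & 5.513 & 4.700 & 0.852\\
0.71--0.78 & 0.185 & 6.605 & 5.611 & 0.849\\
0.78--0.85 & 0.131 & 7.836 & 6.712 & 0.856\\
\hline\hline
\end{tabular}
\end{table}

For $\eps\ge0.85$ we take $y=e^{-\pi\eps^2}$ and $v=4\pi s^3/3\ge v_2$, with $s=\eps+0.39$. Integration by parts gives $f_{3/2}(e^u)=(4/3\sqrt\pi)\langle(u+\xi)_+^{3/2}\rangle$, where $\xi$ has the centred logistic distribution. By convexity this is at least $(4/3\sqrt\pi)u^{3/2}$, so
\[
K_{3/2}^{2/3}\ge\big[\eps^2+\pi^{-1}\ln(4\pi s^3/3)\big]/s^2 .
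\]
The numerator minus $0.894s^2$ exceeds $0.009$ at $\eps=0.85$. Its derivative is $0.212s+3/(\pi s)-0.78\ge2\sqrt{0.636/\pi}-0.78>0$. Hence $K_{3/2}\ge0.894^{3/2}>0.845$.

Condensation therefore requires $N/N_B\ge0.845$ at every $\eps$. Since $\zeta(3)(8/9)^3<0.8443$, Eq.~(\ref{eq:ideal}) gives Eq.~(\ref{eq:A}). If $a/\lo\le0.12$, all temperatures up to $9\To/8$ have $\eps<0.13$, where $K_{3/2}\ge1$. This proves Eq.~(\ref{eq:B}).

We end this part by comparing with the measurement. The central curve of Eq.~(\ref{eq:fit}) exceeds the bound (\ref{eq:B}) already at $a/\lo=0.092$, so for hard spheres the quadratic rise cannot continue that far. Our bounds do not determine the coefficients in Eq.~(\ref{eq:fit}). Beyond second order in $a$, hard spheres also differ from atoms near a Feshbach resonance \cite{AT}.

We now turn to the linear trap. By Eq.~(\ref{eq:ideal}), we must show that condensation requires $N/N_B$ to exceed $\zeta(9/2)=1.0547\ldots$ for every $\eps>0$.

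For $\eps\ge0.33$ this follows from the harmonic case. The function $f_{3/2}(e^u)$ is a convolution of log-concave functions and so is log-concave in $u$. Therefore
\[
\frac{f_3(e^u)}{f_{3/2}(e^u)}=\frac2{\sqrt\pi}\int_0^\infty x^{1/2}\,\frac{f_{3/2}(e^{u-x})}{f_{3/2}(e^u)}\,dx
\]
increases with $u$. All the pairs $(v,y)$ used in this range have $v/y>2$, and $f_3(2)/f_{3/2}(2)>1.668/1.282>1.3$. Hence $K_3>1.3\times0.845>1.09$.

For $1/13\le\eps\le0.33$, Eq.~(\ref{eq:Jensen}) gives $1/K_3\le1-\eps+v_1/8$. This convex function is below $0.947$ at both ends, so $K_3>1.0559$.

For $\eps\le1/13$ we must keep loops of all lengths. With $g_s={\rm Li}_s$, we claim that for $z\ge1$ and $x>0$
\begin{equation}
P(ze^{-x})\ge z\,g_{5/2}(e^{-x})-\tfrac12z(1+z)\,v_1\,g_{3/2}(e^{-x})^2 .
\label{eq:P2}
\end{equation}
At $z=1$ this reproduces the exact first-order pressure \cite{HYL}. To prove it, we lower the factor $z^ne^{-nx}$ of each $n$-loop to $ze^{-nx}$, which can only lower $\Xi$. For a repulsive classical gas, $\ln\Xi$ is at least the sum of its first two Mayer terms \cite{Lieb}. Here these are the total loop weight and minus half the weight of colliding pairs. As in Refs.~\cite{SU,NNSS}, we bound the collisions within and between loops by sums over pairs of legs:
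\[
P(ze^{-x})\ge z\,g_{5/2}(e^{-x})-\tfrac12\sum_{j,k\ge1}e^{-(j+k)x}\big(z\,I^{\rm ex}_{jk}+z^2I^{\rm dir}_{jk}\big).
\]
The term $I^{\rm dir}_{jk}=(jk)^{-3/2}v_{jk}$ is the Wiener weight per unit volume for a collision between given legs of a $j$-loop and a $k$-loop. The term $I^{\rm ex}_{jk}$ is that for a collision between legs $1$ and $j+1$ of a single $(j+k)$-loop. Since $v_{jk}\le v_1$, it remains to show $I^{\rm ex}_{jk}\le I^{\rm dir}_{jk}$.

Let $\br$ and $\br'$ now be the initial and final separations of the two legs, and $\mathbf c$ their centre-of-mass displacement. In both cases the other legs contribute $G_{j-1}(\mathbf c+\mathbf s/2)G_{k-1}(\mathbf c-\mathbf s/2)$, with $G_0$ a delta function. In the direct term $\mathbf s=\br'-\br$, and in the exchange term $\mathbf s=\br'+\br$. Averaging over $\mathbf c$ leaves a centred Gaussian $\kappa(\mathbf s)$, which degenerates to a delta function for $j=k=1$. If $\mathcal D(\br,\br')$ is the weight of colliding relative paths, then
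\[
I^{\rm dir}_{jk}-I^{\rm ex}_{jk}=\tfrac12\iint\big[\mathcal D(\br,\br')-\mathcal D(\br,-\br')\big]\big[\kappa(\br'-\br)-\kappa(\br'+\br)\big]\,d^3r\,d^3r' .
\]
Both brackets have the sign of $\br\cdot\br'$. To see this for the first, take $\br\cdot\br'>0$. A path from $\br$ to $-\br'$ must cross the plane through the origin normal to $\br'$. Reflecting it after its first crossing gives a path to $\br'$ with the same weight and the same collisions. This proves Eq.~(\ref{eq:P2}).

We insert Eq.~(\ref{eq:P2}) into Eq.~(\ref{eq:LDA}) at $z=1/(1-\eps)$, which is below $1/y$ by Eq.~(\ref{eq:y}). The result is
\[
\mathcal N_3(z)-\zeta(\tfrac92)\ge z\big[\eps\,\zeta(\tfrac92)-\tfrac12(1+z)\,v_1S\big],\qquad
S=\sum_{j,k\ge1}\frac1{(jk)^{3/2}(j+k)^2}.
\]
The terms of $S$ with $j+k\le8$ sum to less than $0.393$. The rest sum to less than $0.015$, because $\sum_{j+k=n}(jk)^{-3/2}\le2^{3/2}\zeta(\frac32)n^{-3/2}$. Thus $S<0.41$. For $\eps\le1/13$ we also have $1+z\le25/12$ and $v_1\le2.46\,\eps$. The bracket is therefore at least $(1.0547-1.0507)\,\eps>0$.

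In all three ranges the excess over $\zeta(9/2)$ is bounded away from zero when $\eps$ is. For any fixed $a>0$ this excludes condensation at all $T\ge\To$ and in an interval just below $\To$, which proves Eq.~(\ref{eq:C}).

In conclusion, we have obtained bounds on the critical temperature of trapped hard spheres that need no diluteness assumption. Repulsion always lowers $T_c$ in a linear trap, and can raise it by at most one eighth in a harmonic trap. We have not proved $T_c<\To$ in the harmonic case. At weak coupling that would require excluding condensation up to $\ln z\approx2.94\,\eps$, whereas Eq.~(\ref{eq:gamma}) reaches $\ln z\approx\eps$ and the transition is expected at $4\zeta(\frac32)\eps\approx10.4\,\eps$ \cite{AT}. The missing part comes from collisions of the open path with its other legs and with the surrounding loops. Controlling these at finite $a/\lambda$ is the natural route to deciding whether $9/8$ can be replaced by $1$.

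\end{document}
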